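\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\title{Riemann invariants and Haantjes torsion for commuting evolution systems of arbitrary order and Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\G}{\mathcal G}
\newcommand{\CP}{\mathbb{CP}^1}

\begin{document}
\maketitle

\begin{abstract}
We prove that $n$ commuting quasilinear evolution systems of any common order in $n$ unknowns have Riemann invariants, provided their leading matrices are linearly independent and have simple real joint spectrum. For commuting first-order systems of conservation laws whose Jacobians span a unital algebra, we prove that the Haantjes torsion vanishes with no assumption on the Jordan form. Under a degree condition on the lower-order terms, we extend this to every order, obtain a normal form, and give a sharp resonance criterion for systems of different orders.
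\end{abstract}

\section{Introduction}
All objects below are smooth, and operator fields are $(1,1)$-tensor fields on a domain $U\subset\mathbb R^n$. For commuting operator fields $L,M$ we use the bracket of Nijenhuis \cite{Nij},
\[
\langle L,M\rangle(\xi,\eta)=M[L\xi,\eta]+L[\xi,M\eta]-[L\xi,M\eta]-LM[\xi,\eta].
\]
The Nijenhuis torsion of $L$ is $N_L=-\langle L,L\rangle$, and its Haantjes torsion is
\[
H_L(\xi,\eta)=L^2N_L(\xi,\eta)+N_L(L\xi,L\eta)-LN_L(L\xi,\eta)-LN_L(\xi,L\eta).
\]
An operator is \emph{$\mathrm{gl}$-regular} if it has a cyclic vector, that is, one Jordan block for each eigenvalue.

Write $u_k=\partial_x^ku$, and let $D$ be the total $x$-derivative. A \emph{system of order} $m\ge1$ is an evolution system
\begin{equation}\label{eq:sys}
u_t=F=K(u)\,u_m+f(u,u_1,\dots,u_{m-1}).
\end{equation}
The term $f$ need only be defined on an open set of jets that projects onto $U$; this set is the same for all systems considered together. Under changes of the coordinates $u$, the \emph{leading operator} $K$ transforms as an operator field. It may be degenerate. Systems $u_{t_\alpha}=F_\alpha$ \emph{commute} if $u_{t_\alpha t_\beta}=u_{t_\beta t_\alpha}$ identically. If $m=1$ and $f=0$, the systems are of hydrodynamic type, and they commute exactly when the $K_\alpha$ are \emph{mutual symmetries}: $K_\alpha K_\beta=K_\beta K_\alpha$ and $\langle K_\alpha,K_\beta\rangle(\xi,\xi)=0$. For every $m$, we call coordinates in which all $K_\alpha$ are diagonal \emph{Riemann invariants}.

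Our first result places no restriction on the lower-order terms. By $E_{ij}$ we denote the matrix units.

\begin{theorem}\label{thm:1}
Let $K_1,\dots,K_n$ be the leading operators of commuting systems of order $m\ge1$. Suppose that their values at a point $p$ are linearly independent and have a linear combination with $n$ distinct real eigenvalues. Then Riemann invariants exist near $p$. If $m\ge2$, then after passing to constant linear combinations of the systems we have $K_\alpha=\rho_\alpha(u)E_{\alpha\alpha}$ in these coordinates.
\end{theorem}

Call \eqref{eq:sys} \emph{tame} if $\partial^2F/\partial u_k\partial u_l=0$ whenever $k+l>m$. By the chain rule, this does not depend on the coordinates. Every system of order $1$ or $2$ is tame. So is every system in which $f$ is a polynomial in $u_1,\dots,u_{m-1}$ of degree at most $m$, where $\deg u_k=k$. Our second result allows arbitrary Jordan forms.

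\begin{theorem}\label{thm:2}
Let $K_1,\dots,K_r$ be the leading operators of commuting tame systems of order $m\ge1$. Suppose that at every point $p$ they form a basis of a matrix algebra $\mathcal A_p$ containing $\Id$, and that one of the following holds:
\begin{enumerate}[{\rm (a)}]
\item the systems are conservation laws, that is, $F_\alpha=D\Phi_\alpha$ for all $\alpha$;
\item $m$ is even;
\item every $\mathcal A_p$ contains a $\mathrm{gl}$-regular operator.
\end{enumerate}
Then every operator field $\sum h_\alpha(u)K_\alpha$ has zero Haantjes torsion. If the $K_\alpha(p)$ are diagonalisable over $\mathbb R$, with any multiplicities, then Riemann invariants exist near $p$.
\end{theorem}

If $r=n$, the $K_\alpha$ are linearly independent and some combination of them is $\mathrm{gl}$-regular, then they span its centraliser, so the assumption on $\mathcal A_p$ is automatic. For every odd $m$, the theorem fails if both (a) and (c) are dropped, even when $r=n$; see Section~\ref{sec:disc}. From order two on, the conclusion can be strengthened.

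\begin{theorem}\label{thm:3}
In Theorem~\ref{thm:2}, let $m\ge2$. Let $R$ be a constant linear combination of the $K_\alpha$ that is invertible at a given point, and write $K_\alpha=RC_\alpha$. Then, near this point, $\langle C_\alpha,C_\beta\rangle=0$ for all $\alpha,\beta$, and there is a frame in which all $C_\alpha$ are constant matrices. In case {\rm (c)} it can be chosen to be a coordinate frame.
\end{theorem}

Finally, consider any number of systems, of possibly different orders $m_1,\dots,m_r$. Suppose that a combination of the $K_\alpha$ has $n$ distinct real eigenvalues, and let $\lambda_\alpha^i$ be the eigenvalue of $K_\alpha$ on the $i$th common eigenvector. A triple of distinct indices $i,j,k$ is \emph{resonant} if the binary forms
\begin{equation}\label{eq:g}
g_\alpha(y,z)=\lambda_\alpha^i\,y^{m_\alpha}+\lambda_\alpha^j\,z^{m_\alpha}-\lambda_\alpha^k\,(y+z)^{m_\alpha},\qquad \alpha=1,\dots,r,
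\end{equation}
have a common zero in $\CP$.

\begin{theorem}\label{thm:4}
If such systems are tame, commute, and have no resonant triple at $p$, then Riemann invariants exist near $p$. Conversely, take any orders $m_\alpha$ and real numbers $\lambda^i_\alpha$ such that the $n$ vectors $(\lambda_1^i,\dots,\lambda_r^i)$ are distinct and some triple is resonant. Then there are commuting tame systems with these orders and eigenvalues that have no Riemann invariants.
\end{theorem}

Let us relate these statements to earlier work. Riemann invariants are the starting point of Tsarev's integration method for systems of hydrodynamic type \cite{Tsarev}. Pavlov, Sharipov and Svinolupov \cite{PSS} derived their existence from a family of symmetries depending on $n$ functions. For the translation $u_t=u_x$ together with two systems of hydrodynamic type, the first part of Theorem~\ref{thm:4} amounts to their relation (2.9). Bolsinov, Konyaev and Matveev \cite{BKM} showed that $n$ independent mutual symmetries suffice, which is the case $m=1$, $f=0$ of Theorem~\ref{thm:1}. They conjectured that $n$ pointwise independent mutual symmetries with a $\mathrm{gl}$-regular linear combination have zero Haantjes torsion. Arsie and Lorenzoni \cite{AL} proved this conjecture, and we quote their theorem for the case $m=1$ of Theorem~\ref{thm:2}(c).

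These results concern first-order systems and require $\mathrm{gl}$-regularity. Theorems~\ref{thm:1} and~\ref{thm:2} go beyond both restrictions. In particular, Theorem~\ref{thm:2}(a) appears to be new already for hydrodynamic type, where it says that \emph{commuting Jacobian matrices that form a basis of a unital algebra at each point have zero Haantjes torsion}. Several Jordan blocks may share an eigenvalue, and the Jordan type may vary. The diagonalisable part of this statement is close to Boillat's theorem on multiple characteristics of conservation laws \cite{Boillat}. For $m=1$, the normal forms of $\mathrm{gl}$-regular Haantjes operators in \cite{BKMloc} apply at points near which the Jordan type is constant. For $m\ge2$, Theorem~\ref{thm:3} gives a normal form at every point.

As in \cite{BKM}, we reduce the problem to algebra at one point, and as in \cite{AL} we use a symmetry whose value at this point is a product of given ones. Relation \eqref{eq:koszul} below is a variable-coefficient version of the basic identity of the symbolic method \cite{GD,SW,MNW}. The role of resonances in integrability goes back to \cite{ZS}. Affine connections attached to evolution systems appear in the work of Svinolupov and Sokolov; see \cite{Sokolov}.

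\section{Proof of Theorem \ref{thm:1}}
The idea is to vary the commutativity condition twice. The symbols of the second variations define a rational function on $\CP$, and the torsion is the difference of its values at two points. If the function has no poles, it is constant and the torsion vanishes. We first set up the notation, which is used in all the proofs.

For a vector-valued bilinear map $T$ and an operator $L$, put
\begin{gather*}
L^{(0)}T=L\,T(\cdot,\cdot),\qquad L^{(1)}T=T(L\cdot,\cdot),\qquad L^{(2)}T=T(\cdot,L\cdot),\\
\A_L=L^{(1)}-L^{(0)},\qquad \B_L=L^{(2)}-L^{(0)}.
\end{gather*}
For commuting operators, all these operations commute. For an operator field written in local coordinates, put
\[
X_L(\xi,\eta)=(\partial_\eta L)\xi,\qquad Y_L(\xi,\eta)=(\partial_\xi L)\eta .
\]
Evaluating the definitions on constant vector fields, we get
\begin{equation}\label{eq:tors}
\langle L,M\rangle=\B_MX_L-\A_LY_M,\qquad H_L=\A_L\B_L(\A_LY_L-\B_LX_L).
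\end{equation}

The first and second variations of $F$ are
\[
F'\varphi=\sum_k\frac{\partial F}{\partial u_k}D^k\varphi,\qquad
F''(\varphi,\psi)=\sum_{k,l}\frac{\partial^2F}{\partial u_k\partial u_l}(D^k\varphi,D^l\psi).
\]
A bidifferential operator $b=\sum b_{kl}(D^k\varphi,D^l\psi)$ has \emph{total order} at most $d$ if $b_{kl}=0$ for $k+l>d$. Its symbol in degree $d$ is then $\sigma_d(b)=\sum_{k+l=d}b_{kl}\,y^kz^l$. By \eqref{eq:sys}, the only terms of $F''$ that have order $m$ in one of the arguments are
\begin{equation}\label{eq:corner}
X_K(D^m\varphi,\psi)\qquad\text{and}\qquad Y_K(\varphi,D^m\psi).
\end{equation}

Let $D_\alpha$ be the derivative along the system $u_{t_\alpha}=F_\alpha$. It commutes with $D$ and acts on operators through their coefficients. Define
\[
\G_\alpha b=D_\alpha b+b(F_\alpha'\cdot,\cdot)+b(\cdot,F_\alpha'\cdot)-F_\alpha'\circ b .
\]
Commutativity means $F'_\beta F_\alpha=F'_\alpha F_\beta$. The first and second variations of this identity are
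\begin{gather}
D_\alpha F_\beta'+[F_\beta',F_\alpha']=D_\beta F_\alpha',\label{eq:var1}\\
\G_\alpha F_\beta''=\G_\beta F_\alpha''.\label{eq:var2}
\end{gather}
The top coefficient of \eqref{eq:var1} shows that the $K_\alpha$ commute. If $b$ has total order at most $d$, then $\G_\alpha b$ has total order at most $d+m$, and
\begin{equation}\label{eq:G}
\sigma_{d+m}(\G_\alpha b)=G_{K_\alpha}\sigma_d(b),\qquad G_K=y^mK^{(1)}+z^mK^{(2)}-(y+z)^mK^{(0)}.
\end{equation}
For tame systems, $F''_\alpha$ has total order at most $m$. Hence the forms $a_\alpha=\sigma_m(F''_\alpha)$ satisfy
\begin{equation}\label{eq:koszul}
G_{K_\alpha}a_\beta=G_{K_\beta}a_\alpha,\qquad a_\alpha(1,0)=X_{K_\alpha},\qquad a_\alpha(0,1)=Y_{K_\alpha}.
\end{equation}
The same holds for systems of different orders, with $m_\alpha$ in place of $m$ in $G_{K_\alpha}$ and $a_\alpha$.

Suppose now that a constant combination $L$ of the $K_\alpha$ has distinct real eigenvalues $\lambda^1,\dots,\lambda^n$ near $p$. Let $v_1,\dots,v_n$ be a frame of common eigenvectors. Write $[v_i,v_j]=\sum c_{ij}^kv_k$ and $T(v_i,v_j)=\sum T_{ij}^kv_k$. It suffices to show that $c_{ij}^k=0$ for all distinct $i,j,k$. Indeed, any $n-1$ of the fields $v_i$ then span an integrable distribution, and first integrals of these $n$ distributions are Riemann invariants. Note that $G_{K_\alpha}$ multiplies the component $T^k_{ij}$ by the form $g_\alpha$ in \eqref{eq:g}.

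\begin{lemma}\label{lem:res}
Fix a point and a triple of distinct indices $i,j,k$ that is not resonant there. Suppose that binary forms $\tau_\alpha$ of degrees $m_\alpha$ satisfy
\[
g_\alpha\tau_\beta=g_\beta\tau_\alpha,\qquad \tau_\alpha(1,0)=(X_{K_\alpha})_{ij}^k,\qquad \tau_\alpha(0,1)=(Y_{K_\alpha})_{ij}^k .
\]
Then $c_{ij}^k=0$ at this point.
\end{lemma}

\begin{proof}
The sets $\{g_\alpha\ne0\}$ cover $\CP$, and the functions $\tau_\alpha/g_\alpha$ agree on their intersections. They define a holomorphic function on $\CP$, which is a constant $\kappa$. Thus $\tau_\alpha=\kappa g_\alpha$ for all $\alpha$. Evaluating at $(1,0)$ and $(0,1)$ and taking linear combinations gives
\[
(X_L)_{ij}^k=\kappa(\lambda^i-\lambda^k),\qquad (Y_L)_{ij}^k=\kappa(\lambda^j-\lambda^k).
\]
So $(N_L)_{ij}^k=0$ by \eqref{eq:tors}. On the other hand, the definition of $N_L$ gives $(N_L)_{ij}^k=(\lambda^i-\lambda^k)(\lambda^j-\lambda^k)c_{ij}^k$.
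\end{proof}

Under the assumptions of Theorem~\ref{thm:1}, the matrix $(\lambda_\alpha^i)$ is invertible near $p$. For distinct $i,j,k$, the span of the $g_\alpha$ therefore contains $y^m$ and $z^m$, and no triple is resonant. If $m=1$, the systems are tame, and Lemma~\ref{lem:res} with $\tau_\alpha=(a_\alpha)^k_{ij}$ proves the theorem. For the rest of this section let $m\ge2$.

Write $F'_\alpha=K_\alpha D^m+P_\alpha D^{m-1}+\cdots$. Since $2m-1>m$, the coefficient of $D^{2m-1}$ in \eqref{eq:var1} gives
\[
m\bigl(K_\alpha D(K_\beta)-K_\beta D(K_\alpha)\bigr)+[K_\alpha,P_\beta]+[P_\alpha,K_\beta]=0 .
\]
In the frame $v_i$, the two commutators have zero diagonal, and the diagonal entries of $D(K_\beta)$ are $D\lambda^i_\beta$. As $u_1$ ranges over an open set, we obtain $\lambda_\alpha^i\,d\lambda_\beta^i=\lambda_\beta^i\,d\lambda_\alpha^i$. Passing to constant combinations, assume that $\lambda_\alpha^i(p)=\delta_\alpha^i$. The ratios $\lambda_\alpha^i/\lambda_i^i$ are constant near $p$, so
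\begin{equation}\label{eq:rho}
K_\alpha v_i=\delta_\alpha^i\,\rho_\alpha v_i,\qquad \rho_\alpha\ne0 .
\end{equation}

The operators $F''_\alpha$ may have total order as high as $2m-2$, so \eqref{eq:koszul} is not available. The next lemma removes the excess, one degree at a time.

\begin{lemma}\label{lem:descent}
Fix $i\ne j$, and for $0\le s\le m-2$ put
\[
b_\alpha^s(\varphi,\psi)=F_\alpha''\bigl((F_i')^s\varphi,(F_j')^s\psi\bigr).
\]
Then:
\begin{enumerate}[{\rm (i)}]
\item $b^s_\alpha$ has order at most $sm+m$ in each argument, and its terms of order $sm+m$ in one argument have order at most $sm$ in the other;
\item $\G_\alpha b_\beta^s-\G_\beta b_\alpha^s$ has total order less than $2sm+2m$;
\item $b_\alpha^s$ has total order at most $2sm+m+d$, where $d=m-2-s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:corner}. It implies that $b^s_\alpha$ has total order at most $2sm+2m-2$.

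For $s=0$, part (ii) follows from \eqref{eq:var2}. For differential operators $P,Q$, the definition of $\G_\alpha$ gives
\[
\G_\alpha\bigl(b(P\cdot,Q\cdot)\bigr)=(\G_\alpha b)(P\cdot,Q\cdot)+b(\dot P\cdot,Q\cdot)+b(P\cdot,\dot Q\cdot),
\]
where $\dot P=D_\alpha P+[P,F'_\alpha]$ and similarly for $Q$. Take $b=b_\beta^s$, $P=F'_i$ and $Q=F'_j$. By \eqref{eq:var1}, $\dot P$ and $\dot Q$ have order at most $m$. So the last two terms have total order at most $2(s+1)m+2m-2$, and (ii) follows by induction.

Part (iii) holds for $s=0$. Suppose that it holds for some $s$ with $d\ge1$. By (i), a monomial $y^kz^l$ in $\sigma_{2sm+m+d}(b^s_\alpha)$ has $k,l\le sm+m-1$, and hence $k,l\ge sm+d+1$. Thus
\[
\sigma_{2sm+m+d}(b_\alpha^s)=(yz)^{sm+d+1}\,T_\alpha,\qquad \deg T_\alpha=m-d-2<m-1 .
\]
By (ii) and \eqref{eq:G}, $G_{K_\alpha}T_\beta=G_{K_\beta}T_\alpha$. Take any index $k$, possibly equal to $i$ or $j$, and put $\tau_\alpha=(T_\alpha)_{ij}^k$. Then $g_\alpha\tau_\beta=g_\beta\tau_\alpha$, where by \eqref{eq:rho}
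\[
g_i=\rho_i\bigl(y^m-\delta_i^k(y+z)^m\bigr),\qquad g_j=\rho_j\bigl(z^m-\delta_j^k(y+z)^m\bigr).
\]
The greatest common divisor of $g_i$ and $g_j$ is $z$ if $k=i$, is $y$ if $k=j$, and is $1$ otherwise. So $\tau_i$ is divisible by a form of degree at least $m-1$, and therefore vanishes. Now $g_i\tau_\alpha=g_\alpha\tau_i=0$ gives $\tau_\alpha=0$ for all $\alpha$.

We have shown that $T_\alpha(v_i,v_j)=0$. By \eqref{eq:rho} this means $T_\alpha(K_i\cdot,K_j\cdot)=0$. Up to a power of $yz$, the last expression is the symbol of $b_\alpha^{s+1}$ in degree $2(s+1)m+m+d$. This proves (iii) for $s+1$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:1}. Take distinct $i,j,k$ and $s=m-2$. By (i) and (iii), $\sigma_{2sm+m}(b_\alpha^s)=(yz)^{sm}T_\alpha$ for forms $T_\alpha$ of degree $m$. By (ii), $G_{K_\alpha}T_\beta=G_{K_\beta}T_\alpha$, and by \eqref{eq:corner},
\[
T_\alpha(1,0)=X_{K_\alpha}(K_i^s\cdot,K_j^s\cdot),\qquad T_\alpha(0,1)=Y_{K_\alpha}(K_i^s\cdot,K_j^s\cdot).
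\]
So Lemma~\ref{lem:res} applies to $\tau_\alpha=(\rho_i\rho_j)^{-s}(T_\alpha)_{ij}^k$, evaluated at any jet over any point near $p$. Hence $c_{ij}^k=0$, and Riemann invariants exist. The form of the $K_\alpha$ follows from \eqref{eq:rho}. \qed

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}}
An eigenframe is no longer available, and we use the multiplication in $\mathcal A_p$ instead. Differentiating $LM=ML$ gives
\begin{equation}\label{eq:comm}
\A_LX_M=\A_MX_L,\qquad \B_LY_M=\B_MY_L .
\end{equation}
Together with \eqref{eq:tors}, this shows that
\begin{equation}\label{eq:same}
LM=ML\ \text{ and }\ L(p)=M(p)\quad\Longrightarrow\quad H_L(p)=H_M(p).
\end{equation}
Fix a point $p$. Each element of $\mathcal A_p$ is the value at $p$ of a unique constant combination of the $K_\alpha$. By \eqref{eq:same}, to prove that the Haantjes torsions vanish it suffices to show that $H_L(p)=0$ for every constant combination $L$.

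\subsection{Systems of order one}
Assume (a). Let $M$ be the constant combination with $M(p)=L(p)^2$. Since $L$ and $M$ are Jacobian matrices, $X_L=Y_L$ and $X_M=Y_M$. At $p$, the relations \eqref{eq:comm} become
\[
\A_LX_M=(L^{(1)}+L^{(0)})\A_LX_L,\qquad \B_LX_M=(L^{(2)}+L^{(0)})\B_LX_L .
\]
Apply $\B_L$ to the first relation and $\A_L$ to the second, and subtract. We obtain
\[
0=(L^{(1)}-L^{(2)})\A_L\B_LX_L=\A_L\B_L(\A_L-\B_L)X_L=H_L(p).
\]
Only the two commuting Jacobians $L$ and $M$ were used. So, for conservation laws, this also removes $\mathrm{gl}$-regularity from the pointwise statement \cite[Corollary 4.11]{AL}.

Assume (c), so that $r=n$. The coefficient of $yz$ in \eqref{eq:koszul} reads $\langle K_\alpha,K_\beta\rangle=\langle K_\beta,K_\alpha\rangle$. Since $\langle L,M\rangle(\xi,\xi)=-\langle M,L\rangle(\xi,\xi)$, the $K_\alpha$ are mutual symmetries. The theorem of Arsie and Lorenzoni, stated in the Introduction, gives $H_L=0$.

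\subsection{Systems of higher order}
Let $m\ge2$. Let $J$ be the constant combination with $J(p)=\Id$. For a constant combination $L$, put $\widehat L=LJ^{-1}$ near $p$.

\begin{lemma}\label{lem:main}
There are matrices $\Gamma_\eta$, linear in $\eta\in T_pU$, such that for all constant combinations $L,M$ we have at $p$
\[
\partial_\eta\widehat L=[\Gamma_\eta,\widehat L],\qquad \langle\widehat L,\widehat M\rangle=0 .
\]
Locally, $\Gamma$ can be chosen to depend smoothly on $p$.
\end{lemma}

\begin{proof}
Fix a jet over $p$, and let $a_L$ be the combination of the $a_\alpha$ that corresponds to $L$. At $p$, the operator $G_J$ is multiplication by
\[
g=y^m+z^m-(y+z)^m .
\]
This form is nonzero and has simple zeros at $(1:0)$ and $(0:1)$. Consider the rational function $\gamma=a_J/g$ on $\CP$, whose values are complex bilinear maps. By \eqref{eq:koszul},
\begin{equation}\label{eq:aL}
a_L=G_L\gamma\qquad\text{for all }L .
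\end{equation}
We show that $\phi=\A_L\B_M\gamma$ has no poles.

\emph{The points $(1:0)$ and $(0:1)$.} By \eqref{eq:aL},
\[
a_L-L^{(0)}a_J=(y^m\A_L+z^m\B_L)\gamma .
\]
The left side is a polynomial. Since $\partial\widehat L=\partial L-L\,\partial J$ at $p$, its values at $(1,0)$ and $(0,1)$ are $X_{\widehat L}$ and $Y_{\widehat L}$. Expand
\[
\gamma(1,z)=\gamma_{-1}z^{-1}+\Gamma+O(z).
\]
As $m\ge2$, the term $z^m\B_L\gamma$ vanishes at $z=0$. Hence $\A_L\gamma$ is regular at $(1:0)$, with value $\A_L\Gamma=X_{\widehat L}$. For $\Gamma_\eta=\Gamma(\cdot,\eta)$, this is the first formula of the lemma. The map $\Gamma$ is a fixed linear combination of the coefficients of $a_J$, so it is smooth in $p$ if the jet is chosen smoothly.

In the same way, $\B_M\gamma$ is regular at $(0:1)$, with value $Y_{\widehat M}$. So $\phi$ is regular at both points, and by \eqref{eq:tors}
\begin{equation}\label{eq:diff}
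\phi(1:0)-\phi(0:1)=\B_MX_{\widehat L}-\A_LY_{\widehat M}=\langle\widehat L,\widehat M\rangle(p).
\end{equation}

\emph{Points with $y+z\ne0$.} Let $Q$ be the constant combination with $Q(p)=L(p)M(p)$. Collecting the terms with $y^m$, $z^m$ and $(y+z)^m$ shows that, at $p$,
\[
G_Q-L^{(1)}G_M-M^{(2)}G_L+L^{(1)}M^{(2)}G_J=-(y+z)^m\A_L\B_M .
\]
Apply this identity to $\gamma$. By \eqref{eq:aL}, $(y+z)^m\phi$ is a polynomial.

\emph{The point $(1:-1)$.} Here $\gamma$ itself is regular. In case (b) this holds because $g(1,-1)=2$. If $m$ is odd, $g$ has a simple zero at this point, and we must show that $T=a_J(1,-1)$ vanishes.

In case (a), the system corresponding to $J$ has $F=D\Phi$, so $F''=D\circ\Phi''$. Composition with $D$ raises the total order by one and multiplies the top symbol by $y+z$. Thus $y+z$ divides $a_J$, and $T=0$.

In case (c), the symmetry of $F''$ gives $a_J(y,z)(\xi,\eta)=a_J(z,y)(\eta,\xi)$. As $m$ is odd, $T$ is skew-symmetric. Take a constant combination $S$ such that $S(p)$ has a cyclic vector $e$. At $(1,-1)$, the relation $G_Sa_J=g\,a_S$ reads $T(S\xi,\eta)=T(\xi,S\eta)$. As in \cite[Section 2]{AL}, it follows that
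\[
T(S^ke,S^le)=T(S^le,S^ke)=-T(S^ke,S^le)
\]
for all $k,l$, and so $T=0$.

Thus $\phi$ is constant, and \eqref{eq:diff} completes the proof.
\end{proof}

By the lemma, $N_{\widehat L}(p)=0$. Hence $H_L(p)=H_{\widehat L}(p)=0$ by \eqref{eq:same}.

It remains to prove the last assertion of Theorem~\ref{thm:2}, for any $m\ge1$. If the $K_\alpha(p)$ are diagonalisable over $\mathbb R$, then $\mathcal A_p\cong\mathbb R^r$, and some constant combination $L$ has $r$ distinct real eigenvalues at $p$. Surround them by disjoint discs centred on the real axis. At nearby points, each disc contains an eigenvalue of $L$, while the minimal polynomial of $L$ has degree at most $r$. So this polynomial has exactly one root in each disc, and this root is simple and real. Therefore $L$ is diagonalisable over $\mathbb R$ with constant multiplicities, and it generates the algebra at each point. By Haantjes' theorem \cite{Haantjes}, such an operator field with $H_L=0$ is diagonal in suitable local coordinates. All $K_\alpha$ are then diagonal as well. Theorem~\ref{thm:2} is proved. \qed

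\medskip
To prove Theorem~\ref{thm:3}, apply Lemma~\ref{lem:main} at any point $p$ where $R$ is invertible. We have $C_\alpha=\widehat R^{-1}\widehat K_\alpha$. Both $\partial_\eta$ and $[\Gamma_\eta,\cdot]$ are derivations, so at $p$
\begin{equation}\label{eq:par}
\partial_\eta C_\alpha=[\Gamma_\eta,C_\alpha].
\end{equation}
Since $C_\alpha(p)\in\mathcal A_p$, there is a constant combination $L_\alpha$ with $L_\alpha(p)=C_\alpha(p)$. By \eqref{eq:par}, $C_\alpha$ and $\widehat L_\alpha$ have the same $1$-jet at $p$. The lemma now gives $\langle C_\alpha,C_\beta\rangle(p)=0$.

As $p$ varies, \eqref{eq:par} says that all $C_\alpha$ are parallel for the connection $\nabla_\eta=\partial_\eta-\Gamma_\eta$. Parallel transport of a basis along rays produces a smooth frame in which they are constant.

In case (c), some constant combination $C$ of the $C_\alpha$ is $\mathrm{gl}$-regular. In the frame just constructed $C$ is constant, and each $C_\alpha$ is a polynomial in $C$ with constant coefficients. Moreover, $N_C=0$. By a theorem of Kobayashi \cite{Kob} (see also \cite{BKMnij}), an operator field with zero Nijenhuis torsion that is everywhere conjugate to a fixed $\mathrm{gl}$-regular matrix is constant in suitable local coordinates. In these coordinates all $C_\alpha$ are constant. \qed

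\section{Proof of Theorem \ref{thm:4}}
The absence of resonant triples is an open condition. So the first assertion follows from \eqref{eq:koszul} and Lemma~\ref{lem:res}, applied to $\tau_\alpha=(a_\alpha)_{ij}^k$ at every point near $p$.

For the converse, let $(i,j,k)=(1,2,3)$ be resonant. The numbers $g_\alpha(1,0)=\lambda^1_\alpha-\lambda^3_\alpha$ are not all zero, and neither are the numbers $g_\alpha(0,1)=\lambda^2_\alpha-\lambda^3_\alpha$. Hence the $g_\alpha$ have a real greatest common divisor $\Delta$ of degree $e\ge1$, with $\Delta(1,0)\ne0$, which we may normalise by $\Delta(0,1)=1$. Put
\[
\tau_\alpha=z^eg_\alpha/\Delta=\sum_l\tau_{\alpha l}\,y^{m_\alpha-l}z^l,
\]
and consider the tame systems
\[
u^i_{t_\alpha}=\lambda^i_\alpha u^i_{m_\alpha}+\delta^i_3\sum_l\tau_{\alpha l}\,u^1_{m_\alpha-l}\,u^2_l,\qquad i=1,\dots,n .
\]
Only the third component of $u_{t_\alpha t_\beta}-u_{t_\beta t_\alpha}$ can be nonzero. It is bilinear in $u^1,u^2$ with constant coefficients, and its symbol is $g_\beta\tau_\alpha-g_\alpha\tau_\beta=0$. So the systems commute.

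Since $\tau_\alpha(1,0)=0$ and $\tau_\alpha(0,1)=\lambda^2_\alpha-\lambda^3_\alpha$, the common eigenvectors of the leading operators are $v_2=\partial_{u^2}+u^1\partial_{u^3}$ and $v_i=\partial_{u^i}$ for $i\ne2$, with the prescribed eigenvalues. As $[v_1,v_2]=v_3$, there are no Riemann invariants. \qed

\subsection{Discussion of the assumptions}\label{sec:disc}
For odd $m$, conditions (a) and (c) of Theorem~\ref{thm:2} cannot both be omitted. Let $n=4$, and put
\[
q=\sum_{l=0}^{m-1}(-1)^lu^1_l\,u^2_{m-l},\qquad \zeta=u^3_1-u^1u^2_1 .
\]
Consider the tame systems with right-hand sides
\begin{align*}
F_1&=(u^1_m,\,u^2_m,\,q,\,u^4_m)^\top, & F_2&=(0,\,0,\,D^{m-1}\zeta,\,0)^\top,\\
F_3&=(0,\,0,\,0,\,u^1_m)^\top, & F_4&=(0,\,0,\,0,\,u^2_m)^\top .
\end{align*}
Since $m$ is odd, $Dq=u^1u^2_{m+1}+u^1_mu^2_1$, and so $\zeta_{t_1}=0$. As $F_1$ does not involve $u^3$, the first two systems commute. The remaining pairs commute by inspection. In the frame $v_1,\dots,v_4$ used above, the leading operators are
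\[
K_1=\Id-E_{33},\qquad K_2=E_{33},\qquad K_3=E_{41},\qquad K_4=E_{42}.
\]
They form a basis of a unital algebra, but $H_{K_2}(v_1,v_2)=v_3\ne0$. For $m=1$, this shows that $\mathrm{gl}$-regularity cannot simply be deleted from the theorem of \cite{AL}. By Theorem~\ref{thm:2}, no coordinates put these four systems in conservation form.

The systems in Theorem~\ref{thm:1} need not decouple, even for $m\ge2$. Let $\rho=1+u^1+\dots+u^n$, and apply the reciprocal transformation $dx=\rho\,ds+\sum_\alpha\partial_s^{m-1}u^\alpha\,dt_\alpha$ to the linear systems $u^i_{t_\alpha}=\delta^i_\alpha\,\partial_s^mu^\alpha$. This gives the commuting systems
\[
u^i_{t_\alpha}=\delta^i_\alpha(\rho D)^mu^\alpha-u^i_1\,(\rho D)^{m-1}u^\alpha .
\]
Here $K_\alpha=\rho^mE_{\alpha\alpha}$ depends on all the Riemann invariants. In particular, the factor $R$ in Theorem~\ref{thm:3} cannot be made constant in general.

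Tameness is not needed in Theorem~\ref{thm:1}, and it is automatic for $m\le2$. However, Lemma~\ref{lem:descent} relies on the simplicity of the spectrum, and we have not settled the following.

\begin{question}
Do Theorems~\ref{thm:2} and~\ref{thm:3} hold for systems of order $m\ge3$ that are not tame?
\end{question}

\end{document}
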